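\documentclass[10pt]{article}
\usepackage{amsmath, amssymb}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\di}{div}
\newcommand{\finproof}{\hfill $\Box$\par\medskip}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]

\begin{document}

\title{A short proof of Lipschitz stability\\ for the fault inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We consider the recovery of a planar fault in an elastic half space from
displacements measured on part of the surface. Triki and Volkov proved that,
for a known slip, the plane of the fault is a Lipschitz function of the data,
provided that one of three additional hypotheses holds. We give a short proof
of this theorem which needs none of the three. Jump formulas for derivatives of
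layer potentials are replaced by one integration by parts against polynomial
displacements that exert no traction on the fault plane. The same authors
stated a second estimate, in which the slip is unknown and ranges over all of
$H^1_0$. We show that this estimate is false as stated. We prove that it holds
when the slip ranges over a finite dimensional space, with no condition on its
direction.
\end{abstract}

\section{Introduction}
A fault buried in Earth's crust cannot be observed directly, but slip along it
deforms the ground, and this deformation can be measured. In the standard
model the crust is an elastic half space, and the fault is a surface across
which the displacement jumps by a tangential field, the slip. Volkov, Voisin
and Ionescu \cite{VVI} showed that the displacement on an open part of the
ground determines both a planar fault and its slip. Uniqueness was later
obtained for variable Lam\'e coefficients in \cite{ABMH}. Since measurements
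contain errors, one also wants to know how stable this determination is.

For cracks probed by applied boundary loads, stability estimates go back to
\cite{FV}, and a Lipschitz estimate in plane elasticity was proved in
\cite{BFV}. For faults, where no load can be chosen, the basic result is due
to Triki and Volkov \cite[Theorem 3.1]{TV}. It says that for a fixed slip the
coefficients of the fault plane depend on the data in a Lipschitz way, if
horizontal faults are excluded, or the slip is one directional, or the slip is
in $H^2_0$. The difficulty is to show that the derivative of the data with
respect to the plane is injective. In \cite{TV} this is done by finding, with
computer algebra, the jumps of first and second derivatives of elastic layer
potentials. The resulting equations for the slip are then studied case by
case. Volkov and Jiang \cite{VJ} follow the same route for the Laplace
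equation. The abstract stability theory of \cite{V22} takes this kind of
injectivity as a hypothesis, and refers to \cite{TV} to verify it for faults.

We prove injectivity by a single argument, valid for all the planes and all
the non-zero $H^1_0$ slips considered in \cite{TV}. We test the linearized
problem against solutions of the elasticity system which are traction free on
the fault plane. All terms cancel but one, the plane stress energy form with an
affine weight, and this forces the slip to vanish. Variations of the slip
cancel as well, so unknown slips require no further computation.

Several ingredients are borrowed. The outer scheme (unique continuation,
injectivity of the derivative, compactness) is that of \cite{TV}; for abstract
versions of the compactness step see \cite{Bo, V22}. Testing against special
solutions is the reciprocity gap method of Andrieux, Ben Abda and Bui
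\cite{ABB}. Shape derivatives for dislocations are studied in \cite{ABLM}. Our
way of handling the change of sign of the weight adapts a cutoff used in
\cite{VJ} for horizontal cracks in the scalar case. What we add is the choice
of test fields, which removes both the jump calculus and the separate cases.

This paper is organized as follows. Section \ref{sec model} describes the
model and gives a short proof of uniqueness. Section \ref{sec fixed} contains
the proof of the stability theorem for a fixed slip. Section \ref{sec unknown}
concerns the estimate for unknown slips stated in \cite[Theorem 4.1]{TV}. That
estimate cannot be reproved in its stated form: we give a counterexample, and
then prove a corrected version. No result of \cite{TV} is used. Statement
numbers from \cite{TV} refer to its arXiv version.

\section{Mathematical model and uniqueness}\label{sec model}

\subsection{Forward problem}
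Let $\RR^{3-}=\{x_3<0\}$, and let $\lambda,\mu>0$ be the Lam\'e constants. We
write
\[
\epsilon(u)=\tfrac12(\nabla u+\nabla u^T),\qquad
\sigma(u)=\lambda(\di u)I+2\mu\,\epsilon(u),\qquad Lu=\di\sigma(u).
\]
Fix a closed rectangle $R\subset\RR^2$. For $m=(a,b,d)$ in $\RR^3$ set
\[
X_m(y)=(y_1,y_2,ay_1+by_2+d),\qquad N_m=(-a,-b,1).
\]
The fault is $\Gamma_m=X_m(R)$. It lies in the plane $\Pi_m=X_m(\RR^2)$, and
$N_m\,dy$ is its unit normal times its surface element. Let $\cO$ be the open
set of all $m$ such that $\Gamma_m\subset\RR^{3-}$. A field $h$ in
$H^1_0(R)^2$ defines the tangential slip $h_m=(h_1,h_2,ah_1+bh_2)$ on
$\Gamma_m$. For $m$ in $\cO$, the displacement $u=u_{m,h}$ solves
\begin{gather}
Lu=0\ \text{ in }\RR^{3-}\setminus\Gamma_m,\qquad
\sigma(u)e_3=0\ \text{ on }\{x_3=0\},\label{pde}\\
[\sigma(u)N_m]=0,\qquad [u]=h_m\ \text{ across }\Gamma_m,\label{trans}
\end{gather}
where brackets denote the upper trace minus the lower trace. This problem has
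a unique solution with finite energy which decays at infinity \cite{VVI}. It
is given by
\begin{equation}\label{rep}
u_{m,h}(x)=\int_R H(x,X_m(y),N_m)\,h_m(y)\,dy ,
\end{equation}
where the half space Green's tensor $H(x,Y,N)$ is linear in $N$ and smooth for
$x_3\le0$, $Y_3<0$, $x\ne Y$; see \cite{Ok92, V09}. Thus, away from the fault,
$u_{m,h}(x)$ is smooth in $(m,x)$ up to the surface, and its derivatives in
$m$ satisfy \eqref{pde} too. Green's formula on the two sides of $\Pi_m$ gives
the weak form of the problem:
\begin{equation}\label{weak}
\int_{\RR^{3-}}u_{m,h}\cdot L\varphi\,dx
=-\int_R h_m\cdot\sigma(\varphi)(X_m)N_m\,dy,
\qquad \varphi\in C^\infty_c(\RR^{3-})^3 .
\end{equation}

\subsection{Inverse problem}
The data are $A_mh=u_{m,h}|_V$, where $V$ is a non-empty open subset of
$\{x_3=0\}$. Enlarging $V$ can only increase the norms that we bound from
below, so we assume from now on that $V$ is bounded. By \eqref{rep},
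$m\mapsto A_m$ is then a $C^1$ map from $\cO$ to the bounded operators from
$H^1_0(R)^2$ to $L^2(V)^3$. Its derivative in the direction $q\in\RR^3$ is
denoted by $\p_qA_m$. We recall the standard unique continuation argument.

\begin{lem}\label{uc}
Let $S\subset\RR^{3-}$ be compact. Let $U$ solve $LU=0$ in
$\RR^{3-}\setminus S$, be smooth up to the surface, and satisfy
$U=\sigma(U)e_3=0$ on $V$. Then $U=0$ in the unbounded component of
$\RR^{3-}\setminus S$.
\end{lem}
\textbf{Proof:}
In a small ball centered on $V$, the extension of $U$ by zero solves $LU=0$ in
the sense of distributions. Such solutions are biharmonic, hence real
analytic. So $U$ vanishes in the lower half of the ball, and therefore in the
component which contains it. \finproof

Uniqueness is due to \cite{VVI}. We include a proof because our slips need not
have full support.

\begin{lem}\label{uniq}
Let $m,m'\in\cO$ and $h,h'\in H^1_0(R)^2$, with $h\neq0$. If $A_mh=A_{m'}h'$,
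then $m=m'$ and $h=h'$. In particular, $A_m$ is injective.
\end{lem}
\textbf{Proof:}
Set $U=u_{m,h}-u_{m',h'}$. Through any point of
$\RR^{3-}\setminus(\Pi_m\cup\Pi_{m'})$ passes a line parallel to both planes.
One of its halves stays in $\RR^{3-}$, and it misses both faults. By Lemma
\ref{uc}, $U$ vanishes at every such point, so $U$ has no jump across
$\Gamma_m$. If $m\ne m'$, this jump equals $h_m$ almost everywhere, which
contradicts $h\neq0$. Hence $m=m'$, and the jump is $h_m-h'_m$. \finproof

\section{Lipschitz stability for a fixed slip}\label{sec fixed}

\subsection{Preliminary results}
Set $\kappa=\lambda/(\lambda+2\mu)>0$. We first construct the test fields.

\begin{lem}\label{test}
Let $(z_1,z_2,z_3)$ be any Cartesian coordinates. For every polynomial field
$v:\RR^2\to\RR^2$ there is a polynomial field $w:\RR^3\to\RR^3$ such that
$Lw=0$ and
\begin{equation}\label{planestress}
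\sigma(w)=2\mu\begin{pmatrix}\epsilon(v)+\kappa(\di v)I_2&0\\0&0\end{pmatrix}
\quad\text{on }\{z_3=0\}.
\end{equation}
\end{lem}
\textbf{Proof:}
Write $L=M\p_3^2+P_1\p_3+P_2$. Here $M=\operatorname{diag}(\mu,\mu,\lambda+2\mu)$,
and $P_j$ is a constant coefficient operator in $(z_1,z_2)$, homogeneous of
order $j$. Define
\[
w_0=(v,0),\qquad w_1=(0,0,-\kappa\di v),\qquad
w_{k+2}=-M^{-1}(P_1w_{k+1}+P_2w_k).
\]
Then $\deg w_k\le\deg v-k$, so $w=\sum_k w_kz_3^k/k!$ is a finite sum, and
$Lw=0$. On $\{z_3=0\}$ the strain $\epsilon(w)$ is block diagonal, with blocks
$\epsilon(v)$ and $-\kappa\di v$. As $\lambda(1-\kappa)=2\mu\kappa$, this
gives \eqref{planestress}. \finproof

The next lemma is the heart of the proof. Only the case $g=0$ is needed in
this section, but the general case has the same proof.

\begin{lem}\label{key}
Let $m\in\cO$, $q\in\RR^3$ and $g,h\in H^1_0(R)^2$, with $h\ne0$. If
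\[
\p_qA_mh+A_mg=0,
\]
then $q=0$ and $g=0$.
\end{lem}
\textbf{Proof:}
Since $A_m$ is injective, it is enough to rule out $q\ne0$. Suppose that
$q\neq 0$, and set $f(y)=q_1y_1+q_2y_2+q_3$.

\smallskip\noindent\emph{Step 1: reciprocity.}
Let $K\subset\RR^{3-}$ be a closed box whose interior contains $\Gamma_m$. The
derivative of $u_{m+tq,\,h+tg}$ at $t=0$ satisfies \eqref{pde} and vanishes on
$V$. By Lemma \ref{uc} it vanishes outside $K$. Let $w$ be a polynomial
solution of $Lw=0$, and write $\sigma=\sigma(w)$. Take $\varphi=\chi w$ in
\eqref{weak}, where $\chi\in C^\infty_c(\RR^{3-})$ equals $1$ near $K$. As
$L\varphi$ is supported outside $K$, we get
\begin{equation}\label{recip}
\frac{d}{dt}\Big|_{t=0}\int_R(h+tg)_{m+tq}\cdot
\sigma(X_{m+tq})N_{m+tq}\,dy=0 .
\end{equation}

\smallskip\noindent\emph{Step 2: integration by parts.}
Assume in addition that $\sigma N_m=0$ on $\Pi_m$. Then the term of
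\eqref{recip} in which the derivative falls on the slip is zero. For the other
term, the chain rule and $\di\sigma=0$ give
\[
\sum_{i=1}^2\p_{y_i}\big(\sigma(X_m)e_i\big)
=(\p_1\sigma)e_1+(\p_2\sigma)e_2+(\p_3\sigma)(ae_1+be_2)
=-(\p_3\sigma)N_m .
\]
Since $X_{m+tq}=X_m+tfe_3$ and $N_{m+tq}=N_m-t(q_1e_1+q_2e_2)$, it follows that
\[
\frac{d}{dt}\Big|_{t=0}\sigma(X_{m+tq})N_{m+tq}
=f(\p_3\sigma)N_m-\sum_{i=1}^2q_i\,\sigma e_i
=-\sum_{i=1}^2\p_{y_i}\big(f\,\sigma(X_m)e_i\big).
\]
Insert this in \eqref{recip} and integrate by parts, using that $h$ is in
$H^1_0(R)^2$. If we view $f$ and $h_m$ as functions of $x$ which do not depend
on $x_3$, the result is
\begin{equation}\label{ident}
\int_{\Gamma_m}f\;\nabla h_m:\sigma(w)\,dS=0 .
\end{equation}

\smallskip\noindent\emph{Step 3: positivity.}
Choose Cartesian coordinates in which $\Pi_m=\{z_3=0\}$. The slip is
tangential, so on $\Gamma_m$ it reads $(p,0)$, with $p$ non-zero in
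$H^1_0(\Gamma_m)^2$. Also, $f$ is a non-zero affine function of $(z_1,z_2)$ on
$\Pi_m$. The fields of Lemma \ref{test} are traction free on $\Pi_m$, and for
them \eqref{ident} becomes
\begin{equation}\label{energy}
\int_{\Gamma_m}f\,\big(\epsilon(p):\epsilon(v)+\kappa\,\di p\,\di v\big)\,dS=0 .
\end{equation}
This holds for all polynomial $v$, hence by density for all $v$ in
$H^1(\Gamma_m)^2$. Take $v=\tanh(kf)\,p$ and let $k\to\infty$. The function
$s/\cosh^2s$ is bounded and vanishes at infinity, so by dominated convergence
\[
f\nabla v=f\tanh(kf)\,\nabla p+\frac{kf}{\cosh^2(kf)}\,p\otimes\nabla f
\ \longrightarrow\ |f|\,\nabla p\quad\text{in }L^2(\Gamma_m).
\]
Therefore
\[
\int_{\Gamma_m}|f|\,\big(|\epsilon(p)|^2+\kappa(\di p)^2\big)\,dS=0 .
\]
As $f\ne0$ almost everywhere, $\epsilon(p)=0$. In particular
$\p_1p_1=\p_2p_2=0$. Since $p$ is in $H^1_0(\Gamma_m)^2$, this implies $p=0$,
a contradiction. \finproof

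\subsection{The stability theorem}
The following is \cite[Theorem 3.1]{TV} with its hypotheses (i)--(iii)
removed.

\begin{thm}\label{stab1}
Let $B$ be a compact subset of $\cO$, and let $h$ be non-zero in $H^1_0(R)^2$.
There is a constant $C>0$ such that
\[
C|m-m'|\le\|A_mh-A_{m'}h\|_{L^2(V)}\qquad\text{for all }m,m'\in B .
\]
\end{thm}
\textbf{Proof:}
Otherwise there are $m_k\ne m_k'$ in $B$ such that
\begin{equation}\label{quot}
\frac{A_{m_k}h-A_{m_k'}h}{|m_k-m_k'|}\to0\quad\text{in }L^2(V)^3 .
\end{equation}
Along a subsequence, $m_k\to m$, $m_k'\to m'$, and
$(m_k-m_k')/|m_k-m_k'|\to q$ with $|q|=1$. Then $A_mh=A_{m'}h$, so $m=m'$ by
Lemma \ref{uniq}. Since $m\mapsto A_m$ is $C^1$ on $\cO$, the quotient in
\eqref{quot} tends to $\p_qA_mh$. Thus $\p_qA_mh=0$, contrary to Lemma
\ref{key}. \finproof

\section{The case of unknown slips}\label{sec unknown}
Let $B\subset\cO$ be compact and $m_0\in B$. Let $h_0\ne0$ in $H^1_0(R)^2$ be
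one directional, or the gradient of an $H^2$ function. Theorem 4.1 of
\cite{TV} asserts that, for some $C>0$,
\begin{equation}\label{claim}
\inf_{h\in H^1_0(R)^2}\|A_mh-A_{m_0}h_0\|_{L^2(V)}\ge C|m-m_0|
\qquad\text{for all }m\in B .
\end{equation}

\subsection{A counterexample for unrestricted slips}

\begin{lem}\label{dense}
Let $V$ be bounded, and let $m=(0,0,-D)$ with $D>0$. Then the range of $A_m$
is dense in $L^2(V)^3$.
\end{lem}
\textbf{Proof:}
We identify the surface with $\RR^2$. For a horizontal fault, the classical
point source formulas (\cite{Ok85}, with zero dip angle) reduce to
\[
A_mh(x)=\int_RG(x-y)\,h_m(y)\,dy,\qquad
G(s)=\frac{3D}{2\pi}\,\frac{r\,r^T}{|r|^5},\qquad r=(s_1,s_2,D).
\]
Note that $2\pi G=(D\nabla_r^2-I\,\p_{r_3})|r|^{-1}$ at $r_3=D$, where
$\nabla_r^2$ is the Hessian. The Fourier transform of $|r|^{-1}$ in
$(r_1,r_2)$, with kernel $e^{-i\xi\cdot s}$, is $2\pi e^{-r_3|\xi|}/|\xi|$.
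Hence
\[
\widehat G(-\xi)=e^{-D|\xi|}\Big(I+\frac{D}{|\xi|}\,\zeta\zeta^T\Big),
\qquad\zeta=(i\xi_1,i\xi_2,|\xi|).
\]
Let $\psi=(\psi',\psi_3)\in L^2(V)^3$ be orthogonal to the range of $A_m$, and
extend it by zero. The first two components of
$y\mapsto\int G(x-y)\psi(x)\,dx$ vanish on $R$. They are real analytic, so they
vanish on $\RR^2$. We take their Fourier transform at $\xi=t\omega$, where
$|\omega|=1$ and $t\in\RR\setminus\{0\}$, and find
\begin{equation}\label{line}
\widehat\psi'(t\omega)+iDt\,\widehat\psi_3(t\omega)\,\omega
=D\,|t|\,\big(\omega\cdot\widehat\psi'(t\omega)\big)\,\omega .
\end{equation}
Since $V$ is bounded, $\widehat\psi$ is entire. By analytic continuation from
$t>0$ and from $t<0$, \eqref{line} holds for all $t$ with $|t|$ replaced by
$t$, and also with $|t|$ replaced by $-t$. So both sides vanish. The right
side gives $\omega\cdot\widehat\psi'(t\omega)=0$. The $\omega$ component of the
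left side then gives $\widehat\psi_3=0$, and finally $\widehat\psi'=0$. Thus
$\psi=0$. \finproof

By Lemma \ref{dense}, the left side of \eqref{claim} is zero at every
horizontal $m$, whatever $m_0$ and $h_0$ are. Hence \emph{\eqref{claim} is
false whenever $V$ is bounded and $B$ contains a horizontal $m\ne m_0$}. An
example is $B=\{(0,0,d):-2\le d\le-1\}$, with any $m_0$ in $B$ and any non-zero
one directional $h_0$. The argument in \cite{TV} passes from the closure of
the range of $A_{m_0}$ to the range itself, and this step is not valid.

A bound on the slip does not restore \eqref{claim}. In the example above, let
$m_0$ be the midpoint of $B$, let $q=(0,0,1)$, and let $\delta>0$. Lemma
\ref{dense} provides $g$ with $\|\p_qA_{m_0}h_0+A_{m_0}g\|_{L^2(V)}<\delta$.
Then
\[
\|A_{m_0+tq}(h_0+tg)-A_{m_0}h_0\|_{L^2(V)}<\delta|t|
\]
for small $t\neq0$, although $h_0+tg$ tends to $h_0$ in $H^1_0(R)^2$.

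\subsection{A stability theorem for slips in a finite dimensional space}
We write $\|\cdot\|$ for the norm of $H^1_0(R)^2$.

\begin{thm}\label{stab2}
Let $B$ be a compact subset of $\cO$, and let $E$ be a finite dimensional
subspace of $H^1_0(R)^2$. There is a constant $C>0$ such that
\[
\|A_mh-A_{m'}h'\|_{L^2(V)}\ge C\big(\|h'\|\,|m-m'|+\|h-h'\|\big)
\]
for all $m,m'$ in $B$ and all $h,h'$ in $E$.
\end{thm}
\textbf{Proof:}
By homogeneity, it suffices to bound the left side from below by a positive
multiple of $|m-m'|+\|h-h'\|$ when $\max(\|h\|,\|h'\|)=1$. If this fails, there
are sequences with this normalization such that
\[
t_k=|m_k-m_k'|+\|h_k-h_k'\|>0,\qquad
t_k^{-1}\big(A_{m_k}h_k-A_{m_k'}h_k'\big)\to0 .
\]
Along a subsequence, $(m_k,m_k',h_k,h_k')\to(m,m',h,h')$ and
$t_k^{-1}(m_k-m_k',h_k-h_k')\to(q,g)\ne0$. Then $A_mh=A_{m'}h'$, and one of
$h,h'$ is non-zero. Lemma \ref{uniq} gives $m=m'$ and $h=h'\ne0$. Consequently
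\[
0=\lim_{k\to\infty}\Big(\frac{A_{m_k}-A_{m_k'}}{t_k}\,h_k
+A_{m_k'}\frac{h_k-h_k'}{t_k}\Big)=\p_qA_mh+A_mg ,
\]
contrary to Lemma \ref{key}. \finproof

Applying Theorem \ref{stab2} to $E+\RR h_0$, we see that \eqref{claim} holds
for \emph{every} non-zero $h_0$ in $H^1_0(R)^2$, once the infimum is restricted
to a finite dimensional space $E$.

\section{Conclusion}
Testing against fields which are traction free on the fault plane reduces the
linearized fault problem to the energy identity \eqref{energy}. This proves
Lipschitz stability of the plane for every known non-zero slip in $H^1_0$, and
of both the plane and the slip when the latter is non-zero and lies in a finite
dimensional space. Lemmas \ref{uniq} and \ref{key} also verify the two
uniqueness hypotheses of \cite{V22} for all tangential slips. For unrestricted
slips, estimate \eqref{claim} fails in general. Our counterexample uses a
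bounded set $V$ and a horizontal plane in $B$, and we do not decide whether
\eqref{claim} can hold in other configurations. As in \cite{TV}, the constants
come from compactness and are not explicit.

\end{document}
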